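\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sel}{\mathtt{sel}}
\DeclareMathOperator{\refine}{\mathtt{ref}}
\DeclareMathOperator{\inv}{\mathtt{inv}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\T}{\mathcal{T}_{\inv}^{\refine,\sel}}
\newcommand{\Tfull}{\mathcal{T}^{\refine,\sel}}
\newcommand{\claim}[1]{\medskip\par\noindent\textit{Claim #1.}}
\newcommand{\cproof}{\smallskip\par\noindent\textit{Proof. }}
\newcommand{\uend}{\hfill$\lrcorner$\par\medskip}

\title{A dimension threshold for exponential lower bounds\\ on Individualization-Refinement algorithms}
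\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neuen and Schweitzer proved that individualization-refinement algorithms have search trees of exponential size on certain rigid graphs, as long as refinement, cell selection and pruning are captured by the Weisfeiler-Leman algorithm of a fixed dimension~$k$. They asked whether this remains true when $k$ is linear in the number $n$ of vertices.

We show that it does: a single family of rigid graphs forces $2^{n/1000-k}$ nodes for all $k$ simultaneously. The reason is an inequality valid for every graph. If the graph has Weisfeiler-Leman dimension $d$, then each of its pruned search trees has at least $2^{d-k}$ nodes. We also prove upper bounds, which show that this inequality yields the entire linear range of dimensions. Let $\kappa$ be the lower limit of $d(n)/n$, where $d(n)$ is the largest dimension of a rigid graph with at most $n$ vertices. Then the exponential lower bound holds for $k=\lceil cn\rceil$ if and only if $c<\kappa$, and in that case the optimal exponent is $\kappa-c$ up to an absolute constant factor.
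\end{abstract}

\section{Introduction}

Most practical solvers for graph isomorphism and canonical labeling, among them nauty, Traces and bliss \cite{mckay81,mckay,bliss}, are based on individualization and refinement. Such a solver colors the vertices in an isomorphism-invariant way, selects a color class, and branches over the vertices of that class, giving the chosen vertex a color of its own. The resulting search tree is pruned using automorphisms and node invariants. On a rigid graph only the second kind of pruning is available.

Miyazaki \cite{miyazaki} gave exponential lower bounds for one particular solver. Neuen and Schweitzer \cite{NS} gave a lower bound for the whole paradigm. They call a refinement operator, cell selector or node invariant \emph{$k$-realizable} if it uses no information beyond that computed by the $k$-dimensional Weisfeiler-Leman algorithm. For each fixed $k$ they construct rigid graphs on which all $k$-realizable operators lead to pruned search trees with $2^{\Omega(n)}$ nodes. Their graphs depend on $k$ and consist of gadgets of size exponential in $k$, so the exponent obtained is of the form $n/2^{\Theta(k)}$. They leave open what happens when $k$ grows with $n$, pointing to the logarithmic dimension used in Babai's algorithm \cite{babai16}. In particular they ask about linear $k$, and about the maximum Weisfeiler-Leman dimension of rigid graphs.

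Dawar and Khan \cite{DK} subsequently showed, using random systems of linear equations, that rigid graphs can have linear dimension. They observe that such graphs require many individualizations and therefore have exponential search trees under every cell selector. A bound on the height, however, does not by itself control the tree that remains after pruning with invariants, because a node of that tree may have a single child. The maximum dimension of arbitrary $n$-vertex graphs is known to lie between $0.0105n-o(n)$ and $0.15n+o(n)$ \cite{SS}; see also \cite{cfi,KN}.

In this paper we determine for which linear dimensions the theorem of Neuen and Schweitzer holds. We first show that for \emph{every} graph of dimension $d$, every pruned search tree built from $k$-realizable operators has at least $2^{d-k}$ nodes. Together with the graphs of Dawar and Khan this already answers the question about linear $k$. We then construct rigid graphs of dimension $n/990-O(\log n)$, which gives the bound $2^{n/1000-k}$. A second construction has a worse constant but is deterministic.

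Finally we show that the dimension of rigid graphs is the only obstruction. Suppose that all rigid graphs with at most $N$ vertices have dimension less than $k$, and that $k\ge\log^{11}n$. Then suitable $k$-realizable operators give a tree of size at most $2^{n-N+o(n)}$ on every rigid graph with $n\ge N$ vertices. It follows that there is a constant $\kappa\ge 1/990$ such that the exponential lower bound holds for $k=\lceil cn\rceil$ exactly when $c<\kappa$, with an exponent of order $\kappa-c$. We identify $\kappa$ in terms of the Weisfeiler-Leman dimension, but do not determine its numerical value.

The inequality between dimension and size is an analogue of the size-width relation for tree-like resolution of Ben-Sasson and Wigderson \cite{BW}, and its proof is in the spirit of the Prover-Delayer game of Pudl\'ak and Impagliazzo \cite{PI}. For resolution refutations of graph isomorphism formulas, bounds of this kind are due to Tor\'an and W\"orz \cite{TW}; see also \cite{BLV}. In our setting we follow one branch of the pruned tree and play a pebble game with many pebbles alongside it. A pebble is spent only when the next individualized vertex is not determined by the earlier pebbles, and each pebble spent doubles the number of nodes that no invariant can tell apart. Our graphs are multipedes \cite{GS,NS} built from the gadgets of Cai, F\"urer and Immerman \cite{cfi}. The upper bound rests on the observation that in a rigid graph the apparent symmetries of a small cell either form a nilpotent group or are tied to many other cells.

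Goldberg \cite{goldberg} proved an upper bound of $2^{O(n)}$ using component recursion. We include a short proof that on rigid graphs pruning with invariants achieves the same. Thus the worst case is $2^{\Theta(n)}$ throughout the range $1\le k\le(\kappa-\varepsilon)n$, for every fixed $\varepsilon>0$.

\section{Preliminaries}

\subsection{Graphs}

Graphs are finite, simple and undirected, and they carry a vertex coloring that isomorphisms must preserve. A graph is \emph{uncolored} if all vertices have the same color, and \emph{rigid} if it has no non-trivial automorphism. For a tuple $\bar v=(v_1,\dots,v_m)$ of vertices we write $\bar v_{\le i}=(v_1,\dots,v_i)$. The graph $(G,\bar v)$ arises from $G$ by adding to the color of each vertex $x$ the set $\{i\mid v_i=x\}$. A \emph{partial isomorphism} is an isomorphism between induced subgraphs, which we regard as a set of pairs. We write $\log$ for the binary logarithm and $|y|$ for the Hamming weight of a vector~$y$.

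\subsection{The Weisfeiler-Leman algorithm}

We write $G\simeq_kH$ if the $k$-dimensional Weisfeiler-Leman algorithm does not distinguish $G$ and $H$. The \emph{dimension} $\dim(G)$ is the least $k\ge1$ such that $G\simeq_kH$ implies $G\cong H$. We use the algorithm only through Duplicator's winning strategies in the bijective pebble game.

\begin{definition}
A \emph{$p$-strategy} for $G$ and $H$ is a non-empty family $\F$ of partial isomorphisms from $G$ to $H$, each of size at most $p$, that is closed under subsets and has the following property. For each $\alpha\in\F$ with $|\alpha|<p$ there is a bijection $f\colon V(G)\to V(H)$ with $\alpha\cup\{(x,f(x))\}\in\F$ for all $x\in V(G)$. We call $f$ a \emph{response} to $\alpha$.
\end{definition}

\begin{theorem}[\cite{cfi,hella}]
We have $G\simeq_kH$ if and only if there is a $(k+1)$-strategy for $G$ and $H$. In this case $x\in V(G)$ and $y\in V(H)$ receive the same stable color if and only if $\{(x,y)\}$ belongs to some $(k+1)$-strategy.
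\end{theorem}

Let $\F_k(G,H)$ be the union of all $(k+1)$-strategies for $G$ and $H$. If non-empty, it is itself a strategy. The following facts are immediate from the definition.
\begin{itemize}
\item[(F1)] The families $\F_k(\cdot,\cdot)$ are closed under inverses and composition, and contain the restrictions of isomorphisms to at most $k+1$ vertices. Each member extends, within its family, to any larger domain of size at most $k+1$.
\item[(F2)] If $|\bar v|=|\bar w|$, then $\F_k((G,\bar v\bar x),(H,\bar w\bar y))\subseteq\F_k((G,\bar v),(H,\bar w))$. If the first family is non-empty, it contains each $\{(x_i,y_i)\}$.
\end{itemize}
With $k$ understood, two vertices $x,y$ lie in the same \emph{cell} of $G$ if $\{(x,y)\}\in\F_k(G,G)$. The partition into cells is \emph{equitable}: all vertices of a cell have equally many neighbors in any given cell. A \emph{singleton} is a vertex that forms a cell, and $G$ is \emph{discrete} if all vertices are singletons.

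\begin{lemma}\label{la:singletons}
Let $f$ be a response to the empty map in $\F_k(G,H)$. Then $f$ maps cells onto cells, and its restriction to the singletons is a partial isomorphism. In particular, if $G$ is discrete then $G\cong H$.
\end{lemma}

\begin{proof}
By (F1), $\{(x,y)\}\in\F_k(G,H)$ if and only if $f^{-1}(y)$ lies in the cell of $x$. This gives the first statement. If $x'$ is a singleton, it also shows that an extension of $\{(x,f(x))\}$ to $x'$ must map $x'$ to $f(x')$, which gives the second.
\end{proof}

\section{Individualization-refinement algorithms}

We use the model of \cite{mckay,NS}. A \emph{refinement operator} assigns to $G$ and a tuple $\bar v$ a vertex coloring $\refine(G,\bar v)$ with values in $\mathbb N$ that refines the coloring of $(G,\bar v)$. A \emph{cell selector} returns a color $\sel(G,\bar v)$ that $\refine(G,\bar v)$ uses at least twice, or $\bot$ if there is none. The search tree $\Tfull(G)$ has the empty tuple as its root. The children of $\bar v$ are the tuples $\bar vx$ for which $x$ has color $\sel(G,\bar v)$. The nodes of length $i$ form \emph{level}~$i$.

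\paragraph{Pruning with invariants.}
A \emph{node invariant} assigns to $G$ and $\bar v$ an element $\inv(G,\bar v)$ of a totally ordered set such that, for tuples $\bar v,\bar w$ of equal length,
\begin{itemize}
\item[(i)] $\inv(G,\bar v)<\inv(G,\bar w)$ implies $\inv(G,\bar vx)<\inv(G,\bar wy)$ for all $x,y$, and
\item[(ii)] if $\inv(G,\bar v)=\inv(G,\bar w)$ and both refined colorings are injective, then $(G,\bar v)\cong(G,\bar w)$.
\end{itemize}
The pruned tree $\T(G)$ consists of those nodes of $\Tfull(G)$ whose invariant is minimal on their level.

\paragraph{Realizable operators.}
The operators $\sel$ and $\inv$ are \emph{$k$-realizable} if they take equal values on $(G,\bar v)$ and $(H,\bar w)$ whenever $(G,\bar v)\simeq_k(H,\bar w)$. The operator $\refine$ is \emph{$k$-realizable} if $x$ has the same color in $\refine(G,\bar v)$ as $y$ has in $\refine(H,\bar w)$ whenever $\{(x,y)\}\in\F_k((G,\bar v),(H,\bar w))$. As in the proof of \cite[Lemma~3.3]{NS}, this condition concerns the names of the colors as well as the partition. No bound is placed on the time needed to compute the operators.

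\begin{theorem}\label{thm:main}
For every sufficiently large $n$ there is a rigid uncolored graph $G_n$ with at most $n$ vertices such that for every $k\ge1$ and all $k$-realizable $\refine$, $\sel$ and $\inv$,
\[|\T(G_n)|\ge 2^{n/1000-k}.\]
If $1/1000$ is replaced by a smaller positive constant, then $G_n$ can be constructed deterministically in polynomial time.
\end{theorem}

We derive this from a bound that holds for all graphs.

\begin{theorem}\label{thm:size}
For every graph $G$, every $k\ge1$ and all $k$-realizable $\refine$, $\sel$ and $\inv$,
\[|\T(G)|\ge 2^{\dim(G)-k}.\]
\end{theorem}

To describe the best possible bounds, let $G$ range over the rigid graphs with at most $n$ vertices and the operators over the $k$-realizable ones, and define
\[d(n)=\max_G\dim(G),\qquad \kappa=\liminf_{n\to\infty}\frac{d(n)}{n},\qquad S(n,k)=\max_G\min_{\refine,\sel,\inv}|\T(G)|.\]
The theorem of Neuen and Schweitzer states that $S(n,k)=2^{\Omega(n)}$ for each fixed $k$.

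\begin{theorem}\label{thm:threshold}
We have $\kappa\ge1/990$, and $S(n,k)\le(n+1)2^{12n}$ for all $n$ and $k$. For every $c>0$,
\[\max\{\kappa-c,0\}\;\le\;\liminf_{n\to\infty}\frac{\log S(n,\lceil cn\rceil)}{n}\;\le\;\frac{\max\{\kappa-c,0\}}{\kappa}.\]
In particular, $S(n,\lceil cn\rceil)=2^{\Omega(n)}$ if and only if $c<\kappa$.
\end{theorem}

The lower bounds use only the following two properties of the pruned tree. The first is \cite[Lemma~3.3]{NS}.

\begin{lemma}\label{la:tree}
Suppose that $\refine$, $\sel$ and $\inv$ are $k$-realizable.
\begin{enumerate}
\item If $\bar v$ is a node of $\T(G)$ and $(G,\bar v)\simeq_k(G,\bar w)$, then $\bar w$ is a node of $\T(G)$.
\item There is a leaf of $\Tfull(G)$ all of whose prefixes are nodes of $\T(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), the same color is selected at $\bar v_{\le i}$ and $\bar w_{\le i}$, and $w_{i+1}$ has the same color as $v_{i+1}$. So $\bar w$ is a node of $\Tfull(G)$, and it has the same invariant as $\bar v$.

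For the second part take a leaf of minimal invariant on the first level that has one. On earlier levels all minimal nodes have children. By (i), the parent of a minimal node on the next level is therefore minimal.
\end{proof}

\section{Search trees and the Weisfeiler-Leman dimension}

In this section we prove Theorem~\ref{thm:size}. We may assume $\dim(G)>k$, and we set $K=\dim(G)-1\ge k$.

\begin{definition}
Let $B\subseteq V(G)$ with $|B|\le K$. A vertex $v$ is \emph{forced} by $B$ if $\id_B\cup\{(v,v')\}\in\F_K(G,G)$ holds only for $v'=v$.
\end{definition}

Each element of $B$ is forced by $B$, and a forced vertex stays forced when $B$ is enlarged. The next lemma says that any number of forced vertices can be individualized without spending further pebbles.

\begin{lemma}\label{la:forced}
Suppose $|B|\le K-k$ and every entry of $\bar v$ is forced by $B$. Let $H$ be a graph, let $\alpha\in\F_K(G,H)$ have domain $B$, and let $f$ be a response to $\alpha$. Then $(G,\bar v)\simeq_k(H,f(\bar v))$.
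\end{lemma}

\begin{proof}
Since $|\alpha|+k\le K$, the family
\[\F'=\{\beta\mid |\beta|\le k+1,\ \alpha\cup\beta\in\F_K(G,H)\}\]
is a $(k+1)$-strategy for $G$ and $H$. We check that it respects the individualized vertices. Let $\{(x,y)\}\in\F'$ and $x'=f^{-1}(y)$. Composing $\alpha\cup\{(x,y)\}$ with the inverse of $\alpha\cup\{(x',y)\}$ shows that $\id_B\cup\{(x,x')\}$ and its inverse belong to $\F_K(G,G)$. As $v_i$ is forced, we get $x=v_i\Leftrightarrow x'=v_i\Leftrightarrow y=f(v_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $\bar v=(v_1,\dots,v_m)$ be a leaf as in Lemma~\ref{la:tree}. Set $B_0=\emptyset$. Set $B_i=B_{i-1}$ if $v_i$ is forced by $B_{i-1}$, and $B_i=B_{i-1}\cup\{v_i\}$ otherwise. We stop when $i=m$ or $|B_i|=K-k+1$. All entries of $\bar v_{\le i}$ are forced by $B_i$.

\claim{1} The process reaches a set of size $K-k+1$.
\cproof Otherwise $|B_m|\le K-k$. By the choice of $K$ there is a graph $H\not\cong G$ with $G\simeq_KH$, and some member of $\F_K(G,H)$ has domain $B_m$. Lemma~\ref{la:forced} yields $\bar w$ with $(G,\bar v)\simeq_k(H,\bar w)$. Since $\bar v$ is a leaf and $\refine$ is $k$-realizable, $(G,\bar v)$ is discrete for dimension $k$. Lemma~\ref{la:singletons} now gives $G\cong H$, a contradiction.
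\uend

\claim{2} If $|B_i|\le K-k$, then $\T(G)$ has at least $2^{|B_i|}$ nodes on level $i$.
\cproof Suppose that $v_j$ is not forced by $B=B_{j-1}$, and choose $v'\ne v_j$ with $\id_B\cup\{(v_j,v')\}\in\F_K(G,G)$. Let $\alpha\in\F_K(G,G)$ have domain $B$ and response $f$. By (F1), both $\alpha\cup\{(v_j,f(v_j))\}$ and $\alpha\cup\{(v_j,f(v'))\}$ lie in $\F_K(G,G)$. By induction, at least $2^{|B_i|}$ members of $\F_K(G,G)$ have domain $B_i$.

For each such member $\alpha$ choose a response $f$. By Lemmas~\ref{la:forced} and~\ref{la:tree}, the tuple $f(\bar v_{\le i})$ is a node of $\T(G)$. These nodes are distinct, because $f$ extends $\alpha$ and every element of $B_i$ is an entry of $\bar v_{\le i}$.
\uend

Thus there are distinct levels with at least $1,2,4,\dots,2^{K-k}$ nodes. The level at which the process stops contains a further node. This gives $2^{K-k+1}=2^{\dim(G)-k}$ nodes in total.
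\end{proof}

\section{Multipedes of linear dimension}

Let $A\in\FF^{V\times W}$ be a matrix without zero rows, and let $N(v)\subseteq W$ be the support of row $v$. The multipede graph $R(A)$ of \cite{GS,NS} has a vertex $(w,b)$ for all $w\in W$ and $b\in\FF$, and a vertex $(v,\xi)$ for all $v\in V$ and all $\xi\in\FF^{N(v)}$ of even weight. The neighbors of $(v,\xi)$ are the vertices $(w,\xi_w)$ with $w\in N(v)$. Each vertex is colored by its first coordinate. For $I\subseteq W$, the graph $R^I(A)$ additionally gives different colors to $(w,0)$ and $(w,1)$ for each $w\in I$.

The \emph{scope} of $(w,b)$ is $\{w\}$ and the scope of $(v,\xi)$ is $N(v)$. The \emph{shift} by a vector $x$ maps $(w,b)$ to $(w,b+x_w)$ and $(v,\xi)$ to $(v,\xi+x|_{N(v)})$. It is defined at a vertex if $x$ is defined on the scope and, in the second case, has even weight there. Shifts preserve adjacency and non-adjacency. The automorphisms of $R(A)$ are exactly the shifts by solutions of $Ax=0$.

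\subsection{A criterion for large dimension}

Fix $I\subseteq W$ and integers $h\ge1$ and $p\ge3$. Call $X\subseteq W$ \emph{small} if it is contained in the union of $I$ and at most $p$ scopes. For small $X$ let
\[Y(X)=\{y\in\FF^V\mid |y|\le h,\ \supp(yA)\subseteq X\}.\]
The following lemma is a form of the usual local consistency argument for linear equations (cf.\ \cite{BW,schoenebeck,DK}).

\begin{lemma}\label{la:criterion}
Suppose that
\begin{itemize}
\item[(a)] the only solution of $Ax=0$ that vanishes on $I$ is $x=0$,
\item[(b)] there is no $y$ with $h<|y|\le2h$ for which $\supp(yA)$ is small, and
\item[(c)] some $w_0\in W\setminus I$ satisfies $(yA)_{w_0}=0$ for all $y\in Y(I\cup\{w_0\})$.
\end{itemize}
Then $G=R^{I\cup\{w_0\}}(A)$ is rigid and $\dim(G)\ge p-1$.
\end{lemma}

\begin{proof}
Let $H$ arise from $G$ by exchanging the colors of $(w_0,0)$ and $(w_0,1)$. By (a), $G$ is rigid and not isomorphic to $H$.

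By (b), $Y(X)$ is a subspace for each small $X$. Let $\Lambda(X)=\{yA\mid y\in Y(X)\}\subseteq\FF^X$, and call $x\in\FF^X$ \emph{consistent} if it is orthogonal to $\Lambda(X)$. For small sets $X\subseteq X'$ we have $\Lambda(X)=\Lambda(X')\cap\FF^X$. Hence consistent vectors on $X'$ restrict to consistent vectors on $X$, and every consistent vector on $X$ extends to one on $X'$. Since $h\ge1$, a consistent vector on $X$ has even weight on each $N(v)\subseteq X$. By (c), the indicator vector $x_0$ of $w_0$ is consistent on $X_0=I\cup\{w_0\}$.

For a set $Q$ of at most $p-1$ vertices let $X_Q$ be the union of $X_0$ and the scopes of the vertices in $Q$. This set is small. Let $\F$ consist of the restrictions to such sets $Q$ of the shifts by consistent vectors $x\in\FF^{X_Q}$ that extend $x_0$. This is a family of partial isomorphisms from $G$ to $H$ that is closed under subsets. If $|Q|<p-1$, we define a response separately on each color class of $R(A)$: extend $x$ consistently to the scope of the class, and shift the class by this extension. So $\F$ is a $(p-1)$-strategy and $G\simeq_{p-2}H$.
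\end{proof}

\subsection{Random matrices}

\begin{lemma}\label{la:matrix}
For every sufficiently large even $m$ there is a matrix $A\in\FF^{m\times m}$ such that
\begin{enumerate}
\item each row has weight $1$ or $3$, and each column has weight $0$, $2$ or $4$,
\item the rank of $A$ is at least $m-\log(8(m+1)^2)$, and
\item $|yA|>m/165$ whenever $m/14\le|y|\le m/6$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a first moment calculation in the style of Gallager \cite{gallager}. Define $B\in\FF^{m\times m/2}$ by $(yB)_j=y_{2j-1}+y_{2j}$. Let $P_0,P_1,P_2$ be independent uniformly random permutation matrices, and let $A=(P_0B\mid P_1B+P_2B)$. The first property always holds.

Let $T(a,t)$ be the number of triples $(y_0,y_1,y_2)$ of vectors of weight $a$ with $|y_0B|+|(y_1+y_2)B|\le t$. The expected number of vectors $y$ of weight $a$ with $|yA|\le t$ is $T(a,t)/\binom ma^2$. Write $\alpha=a/m$ and $\eta(\alpha)=-\alpha\ln\alpha-(1-\alpha)\ln(1-\alpha)$, and recall that $\binom ma\ge e^{\eta(\alpha)m}/(m+1)$.

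A vector $y$ is determined by $yB$ together with either its odd or its even entries. If $|y|=a\le m/2$, one of these halves has weight at most $a/2$. So at most $2e^{\eta(\alpha)m/2}$ vectors of weight $a$ have a prescribed value of $yB$. Counting zeros gives the same bound for $a>m/2$. Therefore $T(a,0)\le4e^{\eta(\alpha)m}\binom ma\le4(m+1)\binom ma^2$. The expected number of $y$ with $yA=0$ is thus at most $4(m+1)^2$, and the second property holds with probability at least $1/2$.

For $u,x,z\in(0,1)$, summing $u^{|y_0|}x^{|y_1|+|y_2|}z^{|y_0B|+|(y_1+y_2)B|}$ over all triples gives
\[T(a,t)\,u^ax^{2a}z^t\le(1+u^2+2uz)^{m/2}\bigl(1+6x^2+x^4+4(x+x^3)z\bigr)^{m/2}.\]
Take $u=0.36$, $x=0.22$, $z=0.01$ and $t=m/165$. Then
\[\tfrac12\ln1.1368+\tfrac12\ln1.30196848+\tfrac1{165}\ln100<0.224\qquad\text{and}\qquad-\ln(ux^2)<4.05.\]
Hence $T(a,t)/\binom ma^2\le(m+1)^2e^{\phi(\alpha)m}$, where $\phi(\alpha)=0.224+4.05\alpha-2\eta(\alpha)$. The function $\phi$ is convex. Since $2\eta(1/14)>0.5146$ and $2\eta(1/6)>0.9011$, it is less than $-0.001$ at $1/14$ and at $1/6$, and so on the interval between them. The third property therefore fails with probability $o(1)$.
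\end{proof}

\begin{theorem}\label{thm:random}
For every sufficiently large even $m$ there is a rigid graph with at most $6m$ vertices, color classes of size at most $4$, and dimension at least $m/165-O(\log m)$.
\end{theorem}

\begin{proof}
Take $A$ from Lemma~\ref{la:matrix}. By the rank bound there is a set $I$ of $O(\log m)$ columns satisfying condition (a) of Lemma~\ref{la:criterion}. Let $h=\lfloor0.08m\rfloor$ and $p=\lfloor m/165\rfloor-|I|$. We verify the other two conditions.

\claim{1} Condition (b) holds.
\cproof Suppose that $h<|y|\le2h$ and that $\supp(yA)$ is covered by $I$ and $p$ scopes. As long as one of these scopes is a set $N(v)$ containing two or more elements of $\supp(yA)$, flip the entry $y_v$. Since $|N(v)|=3$, this decreases $|yA|$, and the support stays covered. We end with a vector $y'$ that differs from $y$ in at most $p$ entries and has $|y'A|\le|I|+p\le m/165$. But $m/14\le|y'|\le m/6$, contradicting Lemma~\ref{la:matrix}.
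\uend

\claim{2} Condition (c) holds.
\cproof Otherwise each $w\notin I$ has a vector $y^w\in Y(I\cup\{w\})$ with $(y^wA)_w=1$. For a row $v$ with unit vector $e_v$ put $z^v=e_v+\sum_{w\in N(v)\setminus I}y^w$. By Claim~1 the set $Y(I\cup N(v))$ is a subspace, so it contains $z^v$. Moreover $\supp(z^vA)\subseteq I$, so $z^v\in Y(I)$. All columns have even weight, so $\sum_vz^v$ is the all-ones vector. It lies in the subspace $Y(I)$, which is impossible as $m>h$.
\uend

The graph given by Lemma~\ref{la:criterion} has at most $4$ vertices per row and $2$ per column.
\end{proof}

\subsection{Explicit matrices}

We now combine the expansion argument of Sipser and Spielman \cite{sipser} with a $2$-group of permutations, which guarantees full rank. We do not optimize constants.

\begin{theorem}\label{thm:explicit}
There is a deterministic polynomial-time algorithm that, given a sufficiently large $n$ in unary, outputs a rigid graph with at most $n$ vertices and dimension $\Omega(n)$.
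\end{theorem}

\begin{proof}
Let $\Omega=(\mathbb Z/2^t\mathbb Z)^2$. Consider the four permutations sending $(a,b)$ to
\[(a+2b,b),\quad(a+2b+1,b),\quad(a,b+2a),\quad(a,b+2a+1),\]
and their inverses. The $8$-regular multigraph they define has all non-trivial eigenvalues at most $5\sqrt2$ in absolute value (\cite{GG}; see \cite[Theorem~8.2]{HLW}). These permutations generate a $2$-group, since they are affine maps whose linear parts are the identity modulo $2$. Let $D=8^{40}$ and let $g_1,\dots,g_D$ be all their products of length $40$. We have $(5\sqrt2/8)^{40}<1/100$.

Fix an invertible matrix $M\in\FF^{D\times D}$ such that, in both its left and its right half, any $\lfloor D/10\rfloor$ rows are linearly independent. Such a matrix exists. Indeed, a random matrix is invertible with probability more than $1/4$, and it violates the other condition with probability at most $2\cdot2^{0.47D}\cdot2^{-D/2}$.

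Form a bipartite multigraph on two copies of $\Omega$ in which the edge $(\omega,i)$ joins $\omega$ on the left to $g_i(\omega)$ on the right. The rows of $A$ are indexed by the edges, and each vertex owns $D/2$ columns. Row $(\omega,i)$ contains the left half of row $i$ of $M$ in the columns of its left end, the right half in the columns of its right end, and zeros elsewhere.

\claim{1} The matrix $A$ is invertible.
\cproof We can view $A$ as a $D\times D$ array of blocks of order $|\Omega|$. Block $(i,j)$ is $M_{ij}$ times the identity if $j\le D/2$, and $M_{ij}$ times the permutation matrix of $g_i$ otherwise. A $2$-group of matrices over $\FF$ is conjugate to a group of upper unitriangular matrices. Conjugate all blocks in this way and group the rows and columns by their position within a block. The result is block triangular with all diagonal blocks equal to $M$.
\uend

\claim{2} If $0<|y|\le|\Omega|/100$, then $|yA|\ge\max\{2,\,80|y|/D\}$.
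\cproof Regard $y$ as a set of edges. Let $X_1$ and $X_2$ be the sets of their left and right ends, and let $q=|X_1|+|X_2|\ge2$. By the expander mixing lemma,
\[|y|\le\frac{D|X_1||X_2|}{|\Omega|}+\frac D{100}\sqrt{|X_1||X_2|}\le\frac D{50}\sqrt{|X_1||X_2|}\le\frac{Dq}{100}.\]
So at least $4q/5$ vertices meet between $1$ and $D/10$ edges of $y$. By the choice of $M$, each of them owns a non-zero entry of $yA$.
\uend

Now Lemma~\ref{la:criterion} applies with $I=\emptyset$, $h=\lfloor|\Omega|/200\rfloor$, $p=\lfloor80h/D^2\rfloor$ and any $w_0$. Here (b) holds because small sets have at most $pD$ elements, and (c) holds because $Y(\{w_0\})=\{0\}$. The number of vertices and the number $p$ are both $\Theta(4^t)$, so it remains to choose $t$ as large as $n$ allows.
\end{proof}

\subsection{Removing the colors}

\begin{lemma}\label{la:uncolor}
From a rigid graph $G$ with $n$ vertices one can compute in polynomial time a rigid uncolored graph $\widetilde G$ with $n+\lceil\log n\rceil+7$ vertices and $\dim(\widetilde G)\ge\dim(G)$.
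\end{lemma}

\begin{proof}
Let $\ell=\lceil\log n\rceil+3$ and encode the colors by strings of $\ell$ bits. Add a path $p_0,\dots,p_{\ell+1}$. Join $p_{\ell+1}$ to all old vertices, and for $1\le j\le\ell$ join $p_j$ to the old vertices whose $j$-th bit is $1$. Add a vertex $b$ adjacent exactly to the path, and then a vertex $a$ adjacent to everything except $b$.

Now $a$ is the only vertex with exactly one non-neighbor. This determines $b$ and the path, whose two ends have different degrees. If $H$ uses the same colors and the same encoding, every isomorphism from $\widetilde G$ to $\widetilde H$ therefore fixes the new vertices and restricts to an isomorphism from $G$ to $H$. In particular $\widetilde G$ is rigid. Finally, a strategy for $G$ and $H$ extends to one for $\widetilde G$ and $\widetilde H$ by the identity on the new vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
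Theorem~\ref{thm:random} and Lemma~\ref{la:uncolor} give a rigid uncolored graph with at most $n$ vertices and dimension at least $n/990-O(\log n)$. For large $n$ this exceeds $n/1000$, and Theorem~\ref{thm:size} applies. For the deterministic version use Theorem~\ref{thm:explicit} instead.
\end{proof}

\section{Upper bounds for individualization-refinement algorithms}

Throughout this section $G$ is a rigid graph with at most $n$ vertices. For a given $k$, fix total orders on the stable colors and on the $\simeq_k$-classes of graphs. Let $\refine(G,\bar v)$ rank the vertices lexicographically by their sequences of stable colors in $(G,\bar v_{\le0}),(G,\bar v_{\le1}),\dots,(G,\bar v)$. Its color classes are the cells of $(G,\bar v)$, and the order of the cells at a node refines the order at its parent. Let $\inv(G,\bar v)$ be the sequence of $\simeq_k$-classes of the same graphs, ordered lexicographically. Both operators are $k$-realizable, and (ii) follows from Lemma~\ref{la:singletons}.

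Let $e(\bar v)$ be the number of tuples $\bar w$ of the same length with $(G,\bar w)\simeq_k(G,\bar v)$. All nodes on one level of the pruned tree are equivalent, so
\begin{equation}\label{eq:levels}
|\T(G)|\le(n+1)\cdot\max\{e(\bar v)\mid\bar v\text{ is a node of }\Tfull(G)\}.
\end{equation}
By (F2) and Lemma~\ref{la:singletons}, if $x$ lies in the cell $C$ of $(G,\bar v)$, then
\begin{equation}\label{eq:step}
e(\bar vx)\le|C|\cdot e(\bar v).
\end{equation}
It remains to choose the cell selector.

\subsection{Color refinement}

In the following proof, pruning takes over the role played by component recursion in \cite{goldberg}. We use the edge flips of \cite{KN}.

\begin{theorem}\label{thm:cr}
Let $k=1$ and let $\sel$ choose the first among the smallest non-singleton cells. Then $e(\bar v)\le2^{12n}$ for every node $\bar v$.
\end{theorem}

\begin{proof}
Let $m=|\bar v|$. Let $P_i$ be the cell partition of $(G,\bar v_{\le i})$, and let $s_i$ be the least size of a non-singleton cell of $P_i$, or $\infty$ if there is none. An index $i<m$ has \emph{scale} $a$ if $2^a\le s_i<2^{a+1}$. For such an index let $j(i)$ be the least $j\in\{i+1,\dots,m\}$ with $s_j\ge2^a$, if it exists. Call $i$ \emph{closed} if $j=j(i)$ exists, $P_j$ has fewer than $2^{a-1}$ more singletons than $P_i$, and no cell of $P_i$ contains two non-singleton cells of $P_j$.

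\claim{1} If $i$ is closed and $j=j(i)$, then $e(\bar v_{\le j})\le e(\bar v_{\le i})$.
\cproof Let $\bar u\bar x$ and $\bar u\bar x'$ be equivalent to $\bar v_{\le j}$, where $|\bar u|=i$. It suffices to show $\bar x=\bar x'$. Let $P$ be the cell partition of $(G,\bar u)$, and let $Z$ and $Z'$ be the sets of new singletons in $(G,\bar u\bar x)$ and $(G,\bar u\bar x')$. Color $G$ by $P$. For all cells $C,D\in P$, possibly equal, complement the edges between $C$ and $D$ if the vertices of $C$ have more than $|D|/2$ neighbors in $D$. The resulting graph $G^*$ is rigid, and in it every vertex has at most $|D|/2$ neighbors in each $D\in P$.

Let $D\in P$ be a non-singleton cell. Since $i$ is closed, $D\setminus Z$ is a cell of $(G,\bar u\bar x)$ with more than $|D|/2$ vertices. A vertex of $Z$ is adjacent to all or none of them, and hence in $G^*$ to none. So $Z$ is a union of components of $G^*$, and the same holds for $Z'$. Lemma~\ref{la:singletons} and (F2) give an isomorphism from $G^*[Z]$ to $G^*[Z']$ that maps $\bar x$ to $\bar x'$. It extends to an automorphism of $G^*$, because the remaining components of each isomorphism type are equal in number. Thus $\bar x=\bar x'$.
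\uend

\claim{2} At most $4n/2^a$ indices of scale $a$ are not closed.
\cproof We may assume $2^a\le n$. Only the last index of scale $a$ can lack $j(i)$, and the intervals $[i,j(i))$ for the indices of scale $a$ are disjoint. At most $2n/2^a$ of these intervals create $2^{a-1}$ or more singletons. In each remaining non-closed interval a cell splits into parts of which two have size at least $2^a$. This decreases $\sum_C\max\{|C|-2^a,0\}$ by at least $2^a$. The sum never increases, so this happens at most $n/2^a$ times.
\uend

Starting at $i=0$, pass from $i$ to $j(i)$ if $i$ is closed, and to $i+1$ otherwise. The two claims and \eqref{eq:step} give $\log e(\bar v)\le\sum_{a\ge1}(a+1)4n/2^a=12n$.
\end{proof}

\subsection{High dimensions}

\begin{theorem}\label{thm:upper}
Let $k\ge32$ and $N\le n$, and suppose $d(N)<k$. Then
\[\log S(n,k)\le n-N+O\bigl(nk^{-1/5}\log^2n\bigr),\]
where the implied constant is absolute.
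\end{theorem}

If $k\ge n$, then every member of $\F_k(G,G)$ extends to an automorphism and the tree has one node. So assume $k<n$. Put $L=\lfloor k^{1/5}\rfloor$ and $s=2L^2$, and note that $4s\le k$. We prove three lemmas. They hold for every rigid graph, and we will apply them to the graphs $(G,\bar u)$. The first one limits how long the search can go on.

\begin{lemma}\label{la:stop}
If $G$ is not discrete, then more than $N$ vertices are not singletons.
\end{lemma}

\begin{proof}
Let $U$ be the set of non-singletons and let $G'$ be $G[U]$, colored by the cells. A singleton is adjacent to all or none of the vertices of a cell, so automorphisms of $G'$ extend to $G$. Thus $G'$ is rigid. Take distinct vertices $x,y$ in one cell. The maps $\beta$ with domain in $U$, $|\beta|\le k$ and $\beta\cup\{(x,y)\}\in\F_k(G,G)$ form a $k$-strategy for the non-isomorphic graphs $(G',x)$ and $(G',y)$. Hence $d(|U|)\ge\dim(G',x)\ge k>d(N)$.
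\end{proof}

The second lemma lets us break up large cells cheaply. It is a variant of Zemlyachenko's valence reduction (see \cite{babai81,KN,SS}). Say that $(v,w)$ and $(v',w')$ have the same \emph{type} if $\{(v,v'),(w,w')\}\in\F_k(G,G)$. A type is contained in $C\times D$ for some cells $C$ and $D$. The existence of responses shows that it is biregular there. Call it \emph{thin} if it has at most $|C||D|/2$ elements. At most one type in $C\times D$ is not thin. Let $Z(v)$ be the set of all $w$ such that $(v,w)$ has a thin type. Then $w\in Z(v)$ if and only if $v\in Z(w)$, and $|Z(v)|$ depends only on the cell of $v$. For a singleton $v$ we have $Z(v)=\emptyset$.

\begin{lemma}\label{la:large}
If $G$ has a cell $C$ with $|C|\ge s$, then some vertex $v$ has $|Z(v)|\ge L$.
\end{lemma}

\begin{proof}
Suppose not. Double counting thin pairs shows that for all cells $D,D'$ and all $w\in D$,
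\begin{equation}\label{eq:thin}
|Z(w)\cap D'|<L|D'|/|D|.
\end{equation}
Let $v\in C$. Then $v\in Z(v)$. We claim that $w\in Z(v)$ and $x\in Z(w)$ imply $x\in Z(v)$. Let $D$ and $D'$ be the cells of $w$ and $x$. If $(v,x')$ has the type of $(v,x)$, then extending $\{(v,v),(x,x')\}$ to $w$ yields $w'\in Z(v)\cap D$ with $x'\in Z(w')\cap D'$. By \eqref{eq:thin}, the number of such $x'$ is less than
\[\frac{L|D|}{|C|}\cdot\frac{L|D'|}{|D|}\le\frac{|D'|}2.\]
So the type of $(v,x)$ is thin, as claimed.

Thus for each $v\in C$ the set $Z(v)$ is the component of $v$ in the graph of thin pairs. Choose $v\in C$ and $v'\in C\setminus Z(v)$. The sets $Z(v)$ and $Z(v')$ are disjoint and have the same size, which is less than $k$. Extend $\{(v,v')\}$ to a map $\alpha\in\F_k(G,G)$ with domain $Z(v)$. Its image is $Z(v')$. Let $g$ act as $\alpha$ on $Z(v)$, as $\alpha^{-1}$ on $Z(v')$, and as the identity on the rest. Then $g$ preserves the cells and preserves adjacency within each of these three parts. A pair with ends in different parts is not thin, and neither is its image, so the two have the same type. Hence $g$ is a non-trivial automorphism, a contradiction.
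\end{proof}

For the third lemma suppose that $V(G)$ is partitioned into \emph{blocks}, each of which is a union of cells and has at most $s$ vertices. For a union $U$ of blocks with $|U|\le k$ let $\Gamma(U)$ be the set of members of $\F_k(G,G)$ with domain $U$. By (F1) this is a permutation group on $U$, and restriction to a smaller union of blocks is a surjective homomorphism. Two distinct blocks $C,D$ are \emph{linked} if $\Gamma(C\cup D)\ne\Gamma(C)\times\Gamma(D)$.

\begin{lemma}\label{la:nilpotent}
If a block $C$ is linked to fewer than $k/(2s)$ blocks, then $\Gamma(C)$ is nilpotent.
\end{lemma}

\begin{proof}
Let $U$ be the union of $C$ and the blocks linked to it, and let $D_1,\dots,D_q$ be the other blocks. Then $|U|+s\le k$. The set
\[M_i=\{g\in\Gamma(U)\mid g\cup\id_{D_i}\in\Gamma(U\cup D_i)\}\]
is a normal subgroup of $\Gamma(U)$, being the image of the kernel of the restriction from $U\cup D_i$ to $D_i$. It restricts onto $\Gamma(C)$. Indeed, for $g\in\Gamma(C)$ the map $g\cup\id_{D_i}$ lies in $\Gamma(C\cup D_i)$, as the two blocks are not linked, and it extends to $U\cup D_i$.

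An element of $\Gamma(U)$ that lies in every $M_i$, extended by the identity outside $U$, preserves all colors and adjacencies. By rigidity it is trivial. The iterated commutator subgroup $[\dots[[\Gamma(U),M_1],M_2],\dots,M_q]$ is contained in every $M_i$ and is therefore trivial. Its restriction to $C$ is the $(q+1)$-st term of the lower central series of $\Gamma(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Define $\sel$ at a node $\bar u$ as follows, with all notions referring to $(G,\bar u)$. If some cell has at least $s$ vertices and some vertex has $|Z(v)|\ge L$, select the first cell containing such a vertex. Otherwise select the first non-singleton cell. Responses preserve the sizes of cells and types, so this selector is $k$-realizable.

Let $\bar v$ be a node of $\Tfull(G)$. Its \emph{first phase} consists of the steps taken while some cell has at least $s$ vertices. By Lemma~\ref{la:large}, each such step individualizes a vertex $v$ with $|Z(v)|\ge L$. The new cell of $w\in Z(v)$ contains only vertices $w'$ for which $(v,w')$ has the type of $(v,w)$, so it is at most half as large as the old one. The cell of a vertex can be halved at most $\log n$ times. Hence the first phase has at most $(n\log n)/L$ steps, and by \eqref{eq:step} it contributes at most $(n\log^2n)/L$ to $\log e(\bar v)$.

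If $\bar v$ continues, take the cells at the end of the first phase as blocks. The selector now handles the blocks in order, staying in a block until it consists of singletons. We call the steps spent in one block a \emph{round}. Write $\Gamma_{\bar u}$ for the groups of $(G,\bar u)$.

\claim{1} If a round in block $C$ leads from $\bar u$ to $\bar u\bar x$, then $e(\bar u\bar x)\le|\Gamma_{\bar u}(C)|\cdot e(\bar u)$.
\cproof Let $\bar u'\bar x'$ be equivalent to $\bar u\bar x$. By (F1) and (F2), $\bar u'$ is equivalent to $\bar u$, and $\bar x'=\alpha(\bar x)$ for some $\alpha\in\F_k((G,\bar u),(G,\bar u'))$ with domain $C$. For fixed $\bar u'$, any two such maps differ by an element of $\Gamma_{\bar u}(C)$.
\uend

\claim{2} Apart from the last round, at most $(2ns\log s)/k$ rounds start with a group $\Gamma_{\bar u}(C)$ that is not nilpotent.
\cproof The sum of $\log|\Gamma_{\bar u}(D)|$ over all blocks $D$ lies between $0$ and $n\log s$. By (F2), no summand increases when $\bar u$ is extended. Consider a round as in the claim, leading from $\bar u$ to $\bar u\bar x$, and let $D\neq C$ be a block. At the end of the round $C$ consists of singletons. So each $g\in\Gamma_{\bar u\bar x}(D)$ satisfies $\id_C\cup g\in\Gamma_{\bar u}(C\cup D)$. If $\Gamma_{\bar u\bar x}(D)=\Gamma_{\bar u}(D)$, it follows that $C$ and $D$ are not linked at $\bar u$. Thus the group of every linked block shrinks by a factor of at least $2$. By Lemma~\ref{la:nilpotent} the sum drops by at least $k/(2s)$.
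\uend

By Claim~1, each round contributes at most $s\log s$ to $\log e(\bar v)$. A nilpotent permutation group on $q$ points has order at most $2^{q-1}$ \cite{dixon}, so a round that starts with a nilpotent group contributes at most $|C|$. At the start of the last round the graph is not discrete. By Lemma~\ref{la:stop}, the blocks of all earlier rounds therefore contain fewer than $n-N$ vertices in total. Altogether,
\[\log e(\bar v)\le\frac{n\log^2n}L+(n-N)+\frac{2ns^2\log^2s}k+s\log s.\]
Since $s=2L^2$ and $L^5\le k<n$, the theorem follows from \eqref{eq:levels}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Theorem~\ref{thm:random} gives $\kappa\ge1/990$. Operators that are $1$-realizable are $k$-realizable for every $k$, so Theorem~\ref{thm:cr} and \eqref{eq:levels} give $S(n,k)\le(n+1)2^{12n}$. By Theorem~\ref{thm:size} we have $\log S(n,k)\ge\max\{d(n)-k,0\}$, which is the lower bound on the limit.

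For the upper bound choose $N_i\to\infty$ with $d(N_i)/N_i\to\kappa$, and put
\[n_i=\max\bigl\{N_i,\ \lceil(d(N_i)+1)/c\rceil\bigr\}.\]
Then $\lceil cn_i\rceil>d(N_i)$ and $N_i/n_i\to\min\{1,c/\kappa\}$. Theorem~\ref{thm:upper} yields
\[\frac{\log S(n_i,\lceil cn_i\rceil)}{n_i}\le1-\min\{1,c/\kappa\}+o(1).\qedhere\]
\end{proof}

By Lemma~\ref{la:uncolor}, Theorem~\ref{thm:threshold} holds with the same constant $\kappa$ if only uncolored graphs are admitted.

\section{Discussion}

The exponential lower bound of Neuen and Schweitzer extends to dimension $\lceil cn\rceil$ precisely when $c<\kappa$. Their two questions, about search trees in linear dimension and about the maximum dimension of rigid graphs, therefore lead to the same constant. Our colored hard instances are rigid multipedes, so their analysis of component recursion \cite[Section~8]{NS} applies to these instances as well.

We have not determined $\kappa$. Theorem~\ref{thm:random} and the upper bound of \cite{SS} place it between $1/990$ and $3/20$. We do not know whether $d(n)/n$ converges, or whether rigid graphs asymptotically attain the largest dimension of arbitrary graphs. The two bounds on the exponent in Theorem~\ref{thm:threshold} differ by the factor $1/\kappa$, and the exact base of the exponential remains open even for color refinement.

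Finally, our upper bounds concern the size of the pruned tree of a rigid graph. They do not account for the cost of the operators, which is itself exponential when $k$ is linear, or for nodes that a depth-first traversal visits before it has found the minimal invariants. It would be interesting to know whether the threshold changes for graphs with automorphisms, when nodes are counted up to symmetry.

\end{document}
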